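\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\Cox{\hfill \Box}
\def\P{{\bf P}}
\def\E{{\bf E}}

\begin{document}

\title{A direct proof of the integral test for dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a spherically symmetric tree whose percolation function
$\theta_\Gamma$ vanishes at the critical value $p_c\in(0,1)$. H\"aggstr\"om
and Pemantle proved that in critical dynamical percolation the root has a
positive chance of ever joining an infinite cluster precisely when
$\int_{p_c}^1 dp/\theta_\Gamma(p)<\infty$. They deduced this from two
electrical criteria, due to Lyons and to H\"aggstr\"om, Peres and Steif. We
give a short proof from first principles which uses neither criterion. It
rests on viewing the configurations at two different times as independent
thinnings of a single denser configuration. The same proof shows that a
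divergent integral rules out percolating times on every graph, and not only
on trees.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite graph with a root
$\rho\in V$. Under the measure $\P_{G,p}$ on $\{0,1\}^E$, the edges are open
independently with probability $p$. We say that $\rho$ percolates if its
open cluster is infinite. The probability of this event is denoted
$\theta_G(p)$, and $p_c=p_c(G)=\inf\{p:\,\theta_G(p)>0\}$.

In the dynamical percolation model of H\"aggstr\"om, Peres and Steif
\cite{HPS}, the configuration $\omega_t$ changes with the time $t\geq 0$. One
starts from $\P_{G,p}$, and then, independently for different edges, a closed
edge opens at rate $p$ and an open edge closes at rate $1-p$. The law of this
stationary process is denoted $\Psi_{G,p}$. If $\theta_G(p_c)=0$, then at any
given time the root a.s.\ fails to percolate in the critical process, but it
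may percolate at random exceptional times. Whether it does is tied to the
growth of $\theta_G$ just above $p_c$. It was shown in \cite{HPS} that on any
graph the bound
\begin{equation} \label{linear}
\theta_G(p)=O(p-p_c) \quad \mbox{as } p\searrow p_c
\end{equation}
excludes such times.

For a rooted tree $\Gamma$, let $\Gamma_n$ be the set of vertices at distance
$n$ from $\rho$, called level $n$. The tree is spherically symmetric if the
number of children of a vertex depends only on its level. For these trees,
H\"aggstr\"om and Pemantle \cite{HP} found the exact condition.

\medskip\noindent
{\bf Theorem 1.1:}
{\sl
Suppose that $G$ is a spherically symmetric tree, that $p_c\in(0,1)$ and that
$\theta_G(p_c)=0$. Then the statements
\begin{equation} \label{never}
\Psi_{G,p_c}(\rho \mbox{ never percolates})=1
\end{equation}
and
\begin{equation} \label{divergent}
\int_{p_c}^1\frac{dp}{\theta_G(p)}=\infty
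\end{equation}
are equivalent.
}

\medskip\noindent
They also proved that (\ref{divergent}) implies (\ref{never}) for all trees,
and gave a tree for which the converse fails. We recover both facts, the
first without the assumption that $G$ is a tree.

\medskip\noindent
{\bf Theorem 1.2:}
{\sl
For every infinite, connected, locally finite graph $G$ with $p_c\in(0,1)$,
condition {\rm (\ref{divergent})} implies {\rm (\ref{never})}. On the other
hand, there is a tree with $p_c=1/2$ and $\theta_G(p_c)=0$ which satisfies
{\rm (\ref{never})} but not {\rm (\ref{divergent})}.
}

\medskip\noindent
To our knowledge the extension beyond trees is new. It allows, for instance,
an extra factor $|\log(p-p_c)|$ on the right hand side of (\ref{linear}).

The proof in \cite{HP} compares two electrical networks. One of them governs
$\theta_G$, by a theorem of Lyons \cite{L}, and the other governs exceptional
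times, by a theorem in \cite{HPS}. Most of the work lies in showing that zero
conductance in the second network excludes exceptional times. In \cite{HPS}
this is done by a first-hit decomposition in space and time together; see
Steif \cite{S} for an outline. Peres and Steif \cite{PS} and Khoshnevisan
\cite{K} later obtained finer capacity criteria, the latter by means of
two-parameter martingales. The argument below needs no networks or capacities,
and it decomposes in time only. Its main step is to apply a Cauchy--Schwarz
inequality (Lemma 2.1) to the law of the configuration at the first time when
$\rho$ is connected to distance $n$. All that has to be known about this law
is that it lives on an increasing event, which is why the geometry of $G$
plays no part.

Several ingredients come from earlier work. For the indicator of an
increasing event, Lemma 2.1 is an inequality of Keevash, Lifshitz, Long and
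Minzer \cite[Proposition III.3.4]{KLLM}, who follow Lifshitz \cite{Li} in
using the directed noise operator of \cite{ABGM,AV}. Our proof is their
argument phrased as a coupling. The inequality $\theta_n M\leq 2$ inside
Lemma 2.2 is the spherically symmetric case of the upper bound of Lyons
\cite{L} (see also \cite{M,LP}); we prove it by a short induction.
First-entrance decompositions are classical in the potential theory of Markov
chains (see e.g.\ \cite{BPP}), and the second moment argument is the one in
\cite{HPS}. The counterexample is that of \cite{HP}, with periodic trees as
building blocks.

\section{Proofs}

We begin with some notation. Fix $G$ and an arbitrary $p\in(0,1)$, and take
$(\omega_t)$ to have law $\Psi_{G,p}$ and right-continuous paths. Let $\zeta$
be an independent exponential random variable with mean $1$, and write $\P$
and $\E$ for the joint law and expectation.

Let $E_n$ be the finite set of edges with both ends within distance $n$ of
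$\rho$, and let $A_n$ be the event that an open path joins $\rho$ to a vertex
at distance $n$. This increasing event depends only on $E_n$, and the $A_n$
decrease to the event that $\rho$ percolates. Thus
$\theta_n(r)=\P_{G,r}[A_n]$ is positive for $r>0$ and decreases to
$\theta_G(r)$. Put
\[
\tau_n=\inf\{t\geq 0:\,\omega_t\in A_n\}, \qquad
\tau=\lim_{n\to\infty}\tau_n .
\]
When $n$ is fixed, we regard $(\omega_t)$ as an irreducible Markov chain on
the finite set $\{0,1\}^{E_n}$. In particular $\tau_n<\infty$ a.s.

Times and percolation parameters are linked by the function
\[
r(t)=\frac{p}{p+(1-p)e^{-t}},
\]
which increases from $p$ to $1$. It is chosen so that for every edge $e$,
\begin{equation} \label{edge}
\P[\omega_0(e)=\omega_t(e)=1]=p\,\bigl(p+(1-p)e^{-t}\bigr)=\frac{p^2}{r(t)} .
\end{equation}
The substitution $r=r(t)$, for which $e^{-t}=\frac{p}{1-p}(\frac1r-1)$, gives
\begin{equation} \label{In}
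I_n:=\int_0^\infty\frac{e^{-t}\,dt}{\theta_n(r(t))}
=\frac{p}{1-p}\int_p^1\frac{dr}{r^2\,\theta_n(r)} .
\end{equation}
By monotone convergence, $I_n$ increases to a limit $I$, and $I=\infty$ if and
only if $\int_p^1dr/\theta_G(r)=\infty$. (Throughout, $1/0=\infty$ and
$1/\infty=0$.)

Theorem 1.1 comes from two bounds on correlations in time. The first holds on
any graph, and the second says that on a spherically symmetric tree the first
is sharp up to a factor $2$.

\medskip\noindent
{\bf Lemma 2.1:}
{\sl
If $f:\{0,1\}^{E_n}\to[0,\infty)$ vanishes outside $A_n$, then for all
$t\geq0$,
\[
\E[f(\omega_0)f(\omega_t)]\geq\frac{\E[f(\omega_0)]^2}{\theta_n(r(t))} .
\]
}

\medskip\noindent
{\bf Proof:}
Let $\eta$ be percolation on $E_n$ with parameter $r=r(t)$. Given $\eta$,
form two independent thinnings $\xi$ and $\xi'$ of it, each time keeping the
open edges independently with probability $p/r$. An edge is then open in each
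thinning with probability $p$, and in both with probability $p^2/r$.
Different edges are independent, so by (\ref{edge}) the pair $(\xi,\xi')$ has
the same law as $(\omega_0,\omega_t)$. Since $A_n$ is increasing and
$\xi\leq\eta$, the function $g(\eta)=\E[f(\xi)\mid\eta]$ vanishes outside
$A_n$. The Cauchy--Schwarz inequality now gives
\[
\E[f(\omega_0)]^2=\E[g(\eta)]^2\leq\theta_n(r)\,\E[g(\eta)^2]
=\theta_n(r)\,\E[f(\xi)f(\xi')] ,
\]
as required. $\Cox$

\medskip\noindent
{\bf Lemma 2.2:}
{\sl
Let $G=\Gamma$ be a spherically symmetric tree, and let $W$ be the number of
vertices of $\Gamma_n$ in the open cluster of $\rho$, divided by its mean
$p^n|\Gamma_n|$. Then for all $t\geq 0$,
\[
\E[W(\omega_0)W(\omega_t)]\leq\frac{2}{\theta_n(r(t))} .
\]
}

\medskip\noindent
{\bf Proof:}
Put $r=r(t)$. For $u,v\in\Gamma_n$, let $k(u,v)$ be the number of edges shared
by the paths from $\rho$ to $u$ and to $v$. By (\ref{edge}), the probability
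that the first path is open at time $0$ and the second at time $t$ is
$p^{2n}r^{-k(u,v)}$. The left hand side in the lemma therefore equals
\[
M=\frac{1}{|\Gamma_n|^2}\sum_{u,v\in\Gamma_n}r^{-k(u,v)} .
\]
We show by induction on $n$ that $\theta_n(r)M\leq2$ for all spherically
symmetric trees. For $n=0$ both factors are $1$. For $n\geq1$, let $\rho$ have
$d$ children, and let $\theta'$ and $M'$ be the corresponding quantities, at
depth $n-1$, for the subtree rooted at any one of them. With $y=1-r\theta'$ we
have
\[
\theta_n(r)=1-y^d, \qquad
dM=d-1+\frac{M'}{r}\leq d-1+\frac{2}{1-y},
\]
where the inequality is the induction hypothesis. Multiplying, we get
\[
d\,\theta_n(r)M\leq(d-1)(1-y^d)+2+\sum_{j=1}^{d-1}(y^j+y^{d-j}) .
\]
Each term of the sum is at most $1+y^d$, because $(1-y^j)(1-y^{d-j})\geq0$.
Hence the right hand side is at most $2d$. $\Cox$

\medskip\noindent
{\bf Proof of Theorem 1.1:}
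We first show that on any graph,
\begin{equation} \label{upper}
c:=\P[\tau_n\leq\zeta]\leq\frac{1}{I_n} .
\end{equation}
Let $\pi$ be the law of $\omega_0$ on $\{0,1\}^{E_n}$, and define $f$ by
\[
\pi(x)f(x)=\P[\tau_n\leq\zeta,\ \omega_{\tau_n}=x] .
\]
Then $f$ vanishes outside $A_n$, and by stationarity
$\E[f(\omega_0)]=\E[f(\omega_\zeta)]=c$. Note that $f(\omega_\zeta)=0$ unless
$\tau_n\leq\zeta$. Restart the chain at time $\tau_n$, using the strong Markov
property and the lack of memory of $\zeta$. This yields
\[
c=\E[f(\omega_\zeta)]
=\sum_x\pi(x)f(x)\,\E[f(\omega_\zeta)\mid\omega_0=x]
=\int_0^\infty e^{-t}\,\E[f(\omega_0)f(\omega_t)]\,dt .
\]
By Lemma 2.1 the last integral is at least $c^2I_n$, which proves
(\ref{upper}).

Next suppose that $G$ is a spherically symmetric tree, and put
$X=\int_0^\zeta W(\omega_s)\,ds$. Then $\E[X]=1$, and by stationarity and
Lemma 2.2,
\[
\E[X^2]=2\int_0^\infty\!\!\int_0^\infty e^{-(s+t)}\,
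\E[W(\omega_s)W(\omega_{s+t})]\,ds\,dt\leq4I_n .
\]
Since $X>0$ forces $\tau_n\leq\zeta$, the Cauchy--Schwarz inequality gives
$\P[\tau_n\leq\zeta]\geq1/(4I_n)$. Letting $n\to\infty$ here and in
(\ref{upper}), we obtain
\begin{equation} \label{both}
\frac{1}{4I}\leq\P[\tau\leq\zeta]\leq\frac{1}{I},
\end{equation}
where the upper bound is valid for every graph. Thus on a spherically
symmetric tree, $\tau=\infty$ a.s.\ if and only if $I=\infty$.

It remains to identify $\tau$ as the first percolating time. If $\rho$
percolates at time $t$, then $\tau_n\leq t$ for all $n$, so $\tau\leq t$.
Conversely, fix $n\geq m$ and $\delta>0$. The event $A_m$ holds at time
$\tau_n$, and each edge flips at rate at most $1$. So by the strong Markov
property, $A_m$ holds throughout $[\tau_n,\tau_n+\delta]$ except with
probability at most $\delta|E_m|$. Hence
\[
\P[\tau<\infty,\ \omega_\tau\notin A_m]\leq
\P[\tau_n+\delta<\tau<\infty]+\delta|E_m| .
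\]
Letting $n\to\infty$ and then $\delta\to0$ shows that the left hand side is
$0$ for every $m$. So $\rho$ percolates at time $\tau$ a.s.\ on
$\{\tau<\infty\}$. Up to a null set, the event that $\rho$ never percolates is
therefore $\{\tau=\infty\}$, and taking $p=p_c$ finishes the proof. $\Cox$

\medskip\noindent
The counterexample in Theorem 1.2 is assembled from the following trees.

\medskip\noindent
{\bf Lemma 2.3:}
{\sl
For every $q\in(1/2,1)$ there is a tree $T$ with $p_c(T)>1/2$ and
$\theta_T(q)\geq1/2$.
}

\medskip\noindent
{\bf Proof:}
Choose $m$ with $(2q)^m>2$. Give a vertex one child if its level is a multiple
of $m$, and two children otherwise. In percolation with parameter $r$ on the
resulting tree, the vertices of the root cluster on levels $0,m,2m,\ldots$
form a Galton--Watson process with mean offspring $(2r)^m/2$. This process
dies out for $r$ slightly larger than $1/2$, and survives with positive
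probability for $r=q$. Gluing sufficiently many copies of the tree at their
roots gives $T$. $\Cox$

\medskip\noindent
{\bf Proof of Theorem 1.2:}
The upper bound in (\ref{both}) and the identification of $\tau$ were proved
for all graphs and all $p\in(0,1)$. Consequently
\begin{equation} \label{general}
\int_p^1\frac{dr}{\theta_G(r)}=\infty
\quad\Longrightarrow\quad
\Psi_{G,p}(\rho\mbox{ never percolates})=1 ,
\end{equation}
and the case $p=p_c$ is the first assertion.

For the second, let $q_i=(1+3^{-i})/2$ for $i\geq0$, and for $i\geq1$ let
$T_i$ be given by Lemma 2.3 with $q=q_i$. Form $\Gamma$ from a ray
$\rho,v_1,v_2,\ldots$ by identifying $v_i$ with the root of $T_i$ for each
$i\geq 1$. For $r\geq q_i$, the path from $\rho$ to $v_i$ is open with
probability at least $2^{-i}$, so $\theta_\Gamma(r)\geq2^{-i-1}$. It follows
that $p_c(\Gamma)\leq1/2$ and
\[
\int_{1/2}^1\frac{dr}{\theta_\Gamma(r)}
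\leq\sum_{i=1}^\infty2^{i+1}(q_{i-1}-q_i)
=\sum_{i=1}^\infty2^{i+1}3^{-i}<\infty .
\]
Now run the dynamics with $p=1/2$. The ray and each $T_i$ have critical value
above $1/2$, so (\ref{general}) applies to each of them. Thus a.s.\ none of
these countably many trees ever contains an infinite open path starting at its
root. An infinite self-avoiding path from $\rho$ in $\Gamma$ either follows
the ray forever or enters some $T_i$ at its root and stays there. Hence $\rho$
a.s.\ never percolates in $\Gamma$. In particular $\theta_\Gamma(1/2)=0$, so
that $p_c(\Gamma)=1/2$. $\Cox$

\medskip\noindent
{\bf Remark 2.4:}
The constant in (\ref{upper}) cannot be lowered: if $n=1$ and $\rho$ has
degree one, then both sides equal $2p/(1+p)$. Also, nothing changes if edges
are counted as open at the instants when they flip, as in \cite{HPS}. Indeed,
a.s.\ no two edges flip simultaneously, so the configuration at time $t$ is
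then either $\omega_t$ or $\omega_{t-}$, and percolation in either one forces
$\tau\leq t$.

\begin{thebibliography}{99}

\bibitem{AV} Abdullah, A. and Venkatasubramanian, S. (2014) A directed
isoperimetric inequality with application to Bregman near neighbor lower
bounds, arXiv:1404.1191.

\bibitem{ABGM} Ahlberg, D., Broman, E., Griffiths, S. and Morris, R. (2014)
Noise sensitivity in continuum percolation, {\sl Israel J. Math.} {\bf 201},
847--899.

\bibitem{BPP} Benjamini, I., Pemantle, R. and Peres, Y. (1995) Martin capacity
for Markov chains, {\sl Ann. Probab.} {\bf 23}, 1332--1346.

\bibitem{HP} H\"aggstr\"om, O. and Pemantle, R. (1999) On near-critical and
dynamical percolation in the tree case, {\sl Random Structures Algorithms}
{\bf 15}, 311--318; arXiv:math/0404091.

\bibitem{HPS} H\"aggstr\"om, O., Peres, Y. and Steif, J.E. (1997) Dynamical
percolation, {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 33},
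497--528.

\bibitem{KLLM} Keevash, P., Lifshitz, N., Long, E. and Minzer, D. (2021)
Global hypercontractivity and its applications, arXiv:2103.04604.

\bibitem{K} Khoshnevisan, D. (2008) Dynamical percolation on general trees,
{\sl Probab. Theory Related Fields} {\bf 140}, 169--193.

\bibitem{Li} Lifshitz, N. (2020) Hypergraph removal lemmas via robust sharp
threshold theorems, {\sl Discrete Analysis} 2020:11.

\bibitem{L} Lyons, R. (1992) Random walks, capacity and percolation on trees,
{\sl Ann. Probab.} {\bf 20}, 2043--2088.

\bibitem{LP} Lyons, R. and Peres, Y. (2016) {\sl Probability on Trees and
Networks}, Cambridge University Press.

\bibitem{M} Marchal, P. (1998) The best bounds in a theorem of Russell Lyons,
{\sl Electron. Comm. Probab.} {\bf 3}, 91--94.

\bibitem{PS} Peres, Y. and Steif, J.E. (1998) The number of infinite clusters
in dynamical percolation, {\sl Probab. Theory Related Fields} {\bf 111},
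141--165.

\bibitem{S} Steif, J.E. (2009) A survey of dynamical percolation,
arXiv:0901.4760.

\end{thebibliography}

\end{document}
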